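\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Acal}{\mathscr{A}}
\newcommand{\Hcal}{\mathscr{H}}
\newcommand{\Kcal}{\mathscr{K}}
\newcommand{\Lcal}{\mathscr{L}}
\newcommand{\Pcal}{\mathscr{P}}
\newcommand{\Rcal}{\mathscr{R}}
\newcommand{\Ucal}{\mathscr{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\code}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[]{Diophantine sets over rings of holomorphic functions of bounded order}
\author{Claude}
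\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03B25; Secondary: 03D35, 03E15, 30D15, 11U05}
\keywords{Hilbert's tenth problem, DPRM theorem, entire functions, analytic sets, theta functions}

\begin{abstract}
We prove an analogue of the Davis--Putnam--Robinson--Matiyasevich theorem for the ring of entire functions of order at most $\rho$, for every $\rho\ge0$: a subset of $\C^n$ is Diophantine over this ring if and only if it is analytic in the sense of Suslin. For computable $\rho$ the result is effective, and Hilbert's tenth problem for the ring is $\Sigma^1_1$-complete. In particular, it remains unsolvable with an oracle for true arithmetic. For entire functions of exponential type we obtain the corresponding description and show that the problem is $\Sigma^0_2$-complete.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Davis, Putnam, Robinson and Matiyasevich \cite{DPR,Mat} says more than the unsolvability of Hilbert's tenth problem (HTP). It identifies the Diophantine subsets of $\Z^n$ with the recursively enumerable ones, and so it gives the exact degree of the problem. Unsolvability is now known for many other rings, but descriptions of the Diophantine sets are rare. Examples are those of Denef \cite{DenefZT} for $\Z[t]$ and of Demeyer \cite{Demeyer} for $\mathbb F_q[t]$. These rings are countable, and the answer is again recursive enumerability.

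For the ring $\Hcal$ of entire functions, the full first-order theory has long been known to be undecidable \cite{Rob51} and to interpret second-order arithmetic \cite{BHR}, while HTP is a well-known open problem. There are negative solutions for polynomials \cite{DenefPoly}, for exponential polynomials \cite{CGFPPV} and for lacunary functions of finite order \cite{GFP}, as well as for $p$-adic entire functions \cite{LP} and, in a richer language, for functions of several variables \cite{PV}. The work closest to ours is that of Pasten \cite{Pasten}, who proved that $\Z$ is Diophantine in the ring of entire functions of order at most $\rho$. These results show that HTP is at least as hard as the halting problem. For rings of transcendental functions they do not say how hard it is, nor what can be defined beyond arithmetic; for instance, whether $\R$ is Diophantine.

Here we answer these questions for the rings considered by Pasten. For $\rho\ge0$ let
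$$
\Hcal^\rho=\{f\in\Hcal:\ \log|f(z)|\le O(|z|^{\rho+\eps})\text{ as }z\to\infty,\text{ for every }\eps>0\},
$$
and let $\Lcal_z=\{0,1,z,+,\cdot,=\}$. We use the terminology of descriptive set theory \cite{Mosch}. A set is \emph{effectively closed} if its complement is the union of a recursively enumerable family of basic open sets, and it is $\Sigma^0_2$ if it is the union of a uniformly effectively closed sequence. With $\N=\{1,2,\dots\}$, a subset of $\C^n$ is \emph{analytic} if it is the projection of a closed subset of $\C^n\times\N^\N$, and it is $\Sigma^1_1$ if the closed set can be taken effectively closed. The word analytic is used only in this sense. Our main results are the following.

\begin{theorem}\label{ThmMain1}
Let $\rho\ge0$. A set $D\subseteq\C^n$ is positive existentially definable with parameters in $\Hcal^\rho$ if and only if it is analytic. The parameters can be taken to be $z$, $i$ and one real number.
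\end{theorem}

\begin{theorem}\label{ThmMain2}
Let $\rho\ge0$ be the limit of a computable sequence of rational numbers. A set $D\subseteq\C^n$ is positive existentially $\Lcal_z$-definable in $\Hcal^\rho$ if and only if it is $\Sigma^1_1$ and stable under complex conjugation. HTP for $\Hcal^\rho$ with coefficients in $\Z[z]$ is $\Sigma^1_1$-complete.
\end{theorem}

Thus $\R$, its order, complex conjugation and every Borel set are Diophantine over $\Hcal^\rho$. By Suslin's theorem, a subset of $\C^n$ and its complement are both Diophantine exactly when the set is Borel. For $\rho$ as in Theorem \ref{ThmMain2}, every sentence of first-order arithmetic can be effectively turned into a polynomial equation that is solvable in $\Hcal^\rho$ if and only if the sentence is true. Some hypothesis on $\rho$ is needed for this; see Remark \ref{RmkRho}. The method also gives two further results.

\begin{theorem}\label{ThmMain3}
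Let $\Rcal$ be a ring with $\Hcal^0\subseteq\Rcal\subseteq\Hcal^\rho$ for some $\rho\geq 0$. Every $\Sigma^0_2$ subset of $\C^n$ that is stable under complex conjugation is positive existentially $\Lcal_z$-definable in $\Rcal$, and HTP for $\Rcal$ with coefficients in $\Z[z]$ is $\Sigma^0_2$-hard. If $\Rcal$ is the ring of entire functions of exponential type, then no other subset of $\C^n$ is so definable, and HTP is $\Sigma^0_2$-complete.
\end{theorem}

\begin{theorem}\label{ThmMain4}
Let $\sigma\ge0$ be the limit of a computable sequence of rational numbers. There is a polynomial equation with coefficients in $\Z[z]$ that is solvable in $\Hcal^\rho$ if and only if $\rho\ge\sigma$. In particular, the rings $\Hcal^\rho$ have pairwise distinct positive existential theories.
\end{theorem}

The starting point of the proofs is that choosing a divisor of a function amounts to choosing a subset of its zeros. When the order is bounded, this subset determines the divisor up to finitely many parameters, and these can be eliminated. For example, as $G$ runs over the divisors of $\sin\pi z$ in $\Hcal^1$, the numbers $-(G'/G)'(1/2)$ are the subsums of $\sum_{n\in\Z}(n-1/2)^{-2}$. They are real, and by a classical argument of Kakeya \cite{Kakeya} they fill an interval. We use a theta function in place of the sine. Its zeros form a geometric progression, so that a subsum determines the subset. This gives Diophantine quantification over arbitrary sets $A\subseteq\N$, together with the maps $A\mapsto A+1$ and $A\mapsto2A$, and these suffice to define every effectively closed set. Finally, a B\'ezout equation between two theta functions expresses that $A$ is infinite.

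We use neither the main theorem of \cite{Pasten} nor the results of \cite{DPR,Mat}. We stress that only Diophantine sets of constants are classified here, and that the bound on the order is essential to our argument. We do not settle HTP for $\Hcal$ itself.

\section{Theta products on the punctured plane}

From now on we fix an integer $d\ge1$ and a real number $\rho\in[0,d]$. \emph{The formulas constructed in Sections 2--6 depend on $d$, but not on $\rho$.}

Let $\Acal=\Acal^\rho$ be the ring of holomorphic functions $F(w)$ on $\C^\times$ such that
$$
\log|F(w)|\le O\big(\max\{|w|,|w|^{-1}\}^{\rho+\eps}\big)\qquad\text{for every }\eps>0.
$$
We regard $\Hcal^\rho$ as a subring of $\Acal$ by setting $z=w+w^{-1}$. Up to a rescaling of $z$, this is the quadratic extension that splits the Pell equation of \cite{DenefPoly,Pasten}.

\begin{lemma}\label{LemmaInterp}
We have $\Acal=\Hcal^\rho\oplus\Hcal^\rho w$.
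\end{lemma}
\begin{proof}
For $F\in\Acal$ put $g=(F(w)-F(1/w))/(w-1/w)$ and $f=F-gw$. These functions are holomorphic on $\C^\times$ and invariant under $w\mapsto1/w$, so they are entire functions of $z$. They have order at most $\rho$ because $|z|\sim\max\{|w|,|w|^{-1}\}$. Any decomposition $F=f+gw$ is given by the same formulas.
\end{proof}

As $w^2=zw-1$, an equation in $\Acal$ with coefficients in $\Z[i,w]$ is a pair of equations in $\Hcal^\rho$ with coefficients in $\Z[i,z]$. We call a relation on $\Acal$ \emph{Diophantine} if, in these coordinates, it is positive existentially definable in $\Hcal^\rho$ over $\Lcal_z\cup\{i\}$.

As in \cite{Pasten}, Picard's theorem shows that the formula $\exists y\,(y^2=x^5+1)$ defines $\C$ in $\Hcal^\rho$. Hence $\C$ and $\C^\times$ are Diophantine. For $c\in\C^\times$, the constants $a_0,\dots,a_{k-1}$ are the first $k$ Taylor coefficients of $F\in \Acal$ at $c$ if and only if $(w-c)^k$ divides $F-\sum_j a_j(w-c)^j$ in $\Acal$. Consequently, any finite system of equations and inequations over $\Q(i)$, among constants and values of derivatives of the unknowns at constant points, is Diophantine. We call such a system a \emph{jet condition}.

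Put $\partial=w\,d/dw$. A Laurent polynomial has \emph{degree at most $d$} if its exponents lie in $[-d,d]$. Such a Laurent polynomial is zero if it vanishes to order at least $2d+1$ at a point of $\C^\times$.

For a real number $q>1$ and a set $S\subseteq\Z$ define
$$
\theta_{q,S}(w)=\prod_{n\in S,\ n\ge0}\Big(1-\frac{w}{q^n}\Big)\prod_{n\in S,\ n<0}\Big(1-\frac{q^n}{w}\Big),\qquad \theta_q=\theta_{q,\Z}.
$$
The zeros of $\theta_{q,S}$ are simple and are the points $q^n$ with $n\in S$. On the circle $|w|=q^t$, estimating factor by factor gives
\begin{equation}\label{EqnBounds}
\prod_{n\in\Z}\big(1-q^{-|t-n|}\big)\le|\theta_{q,S}(w)|\le\exp\big(O(1+t^2)\big).
\end{equation}
In particular $\theta_{q,S}\in\Acal^0$. The left side of \eqref{EqnBounds} depends only on $t$ modulo $1$ and is positive for $t\notin\Z$. Shifting the index in the product gives
\begin{equation}\label{EqnFunctional}
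\theta_q(qw)=-qw\,\theta_q(w).
\end{equation}

\begin{lemma}[Division]\label{LemmaDivision}
Let $\Pi$ be a finite product of functions $\theta_{q,S}(w/\gamma)$, with $q$ fixed, $S\subseteq\Z$ and $\gamma\in\C^\times$. Let $F\in\Acal$ be such that $F/\Pi$ is holomorphic on $\C^\times$. Then $F/\Pi\in\Acal$. If $F/\Pi$ has no zeros, then $F=w^m e^L\,\Pi$ with $m\in\Z$ and $L$ a Laurent polynomial of degree at most $d$.
\end{lemma}
\begin{proof}
Choose $r>0$ with $r/|\gamma|\notin q^\Z$ for every $\gamma$ that occurs. By \eqref{EqnBounds}, $|\Pi|$ is bounded below by a positive constant on the circles $|w|=rq^k$, $k\in\Z$. The maximum principle on the annuli between them gives $F/\Pi\in\Acal$.

If $F/\Pi$ has no zeros, it equals $w^me^L$ with $L=\sum_j L_jw^j$ holomorphic on $\C^\times$. On $|w|=R$ we have $\re L\le O(R^{\rho+\eps}+R^{-\rho-\eps})$. The mean of $\re L$ on this circle does not depend on $R$, so the mean of $|\re L|$ satisfies the same bound. So do the Fourier coefficients $\frac12(L_jR^j+\overline{L_{-j}}R^{-j})$ of $\re L$. Letting $R$ tend to $\infty$ and to $0$, we find that $L_j=0$ for $|j|>\rho$.
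\end{proof}

The next lemma is an elementary case of the principle that membership in an ideal of entire functions is governed by lower bounds for the generators; see \cite{Hormander}.

\begin{lemma}[B\'ezout equations]\label{LemmaBezout}
Let $f,g\in\Acal$ and $q>1$. The equation $Ug+V\theta_q=f$ has a solution $U,V\in\Acal$ if and only if there are complex numbers $v_n$, $n\in\Z$, such that $v_ng(q^n)=f(q^n)$ and
$$
\log^+|v_n|=O\big(q^{(\rho+\eps)|n|}\big)\qquad\text{for every }\eps>0.
$$
\end{lemma}
\begin{proof}
Given a solution, take $v_n=U(q^n)$. For the converse it suffices, by Lemma \ref{LemmaDivision}, to find $U\in\Acal$ with $U(q^n)=v_n$ for all $n$.

Let $\psi$ be the constant multiple of $\theta_{q,\Z\setminus\{0\}}$ with $\psi(1)=1$. Choose $C>0$ such that $\log|\psi(w)|\le C(1+t^2)$ for $|w|=q^t$. Put $M_n=\log^+|v_n|+2Cn^2+|n|$. Let $k_n=\lceil M_n/\log q\rceil$ for $n\ge0$ and $k_n=-\lceil M_n/\log q\rceil$ for $n<0$, and define
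$$
U(w)=\sum_{n\in\Z}v_n\,\psi(w/q^n)\,(w/q^n)^{k_n}.
$$
On $|w|=q^t$, the logarithm of the modulus of the $n$-th term is at most
$$
C(1+2t^2)-|n|+M_n+k_n(t-n)\log q.
$$
If $|n|\ge|t|+1$, then $k_n(t-n)\log q\le-M_n$. So the series converges locally uniformly, and these terms contribute at most $\exp(O(1+t^2))$. There are $O(1+|t|)$ other terms, and for them the displayed quantity is $O((1+|t|)q^{(\rho+\eps)|t|})$. Hence $U\in\Acal$. Finally $U(q^n)=v_n$, because $\psi$ vanishes on $q^\Z\setminus\{1\}$.
\end{proof}

\section{Holomorphic solutions of the Weierstrass equation}

In this section we give a Diophantine definition of $\theta_q$, up to a monomial factor. Consider the system
\begin{equation}\label{EqnW}
H^2=4G^3-g_2GF^4-g_3F^6,\qquad UG+VF=1,\qquad g_2^3\ne27g_3^2,
\end{equation}
in unknowns $F,G,H,U,V\in\Acal$ and $g_2,g_3\in\C$. Take a solution with $F\ne0$. Let $\Lambda$ be the lattice with invariants $g_2,g_3$, and $\wp$ its Weierstrass function. The pair $(G/F^2,H/F^3)$ defines a holomorphic map $\C^\times\to\C/\Lambda$. Thus there is an entire function $\phi$ such that, for $w=e^s$,
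$$
G/F^2=\wp(\phi(s)),\qquad H/F^3=\wp'(\phi(s)),\qquad\phi(s+2\pi i)-\phi(s)\in\Lambda.
$$
The last difference is constant, so $\phi'(s)=h(e^s)$ with $h$ holomorphic on $\C^\times$. Differentiating the first identity gives
\begin{equation}\label{Eqnh}
F\,\partial G-2G\,\partial F=hH.
\end{equation}
An invariant of this kind also plays a central role in \cite{PV}.

\begin{lemma}[Growth]\label{LemmaGrowth}
The function $h$ is a Laurent polynomial of degree at most $d$.
\end{lemma}
\begin{proof}
The function $\mu=4|\wp'|^2/(1+|\wp|^2)^2$ is smooth on $\C/\Lambda$ and has mean $\mu_0>0$. By Fourier series, there is a smooth real function $\beta$ on $\C/\Lambda$ with $\Delta\beta=\mu-\mu_0$. Since $F$ and $G$ have no common zeros, the function
$$
u(s)=\log\big(|G(e^s)|^2+|F(e^s)|^4\big)-\beta(\phi(s))
$$
is smooth, with period $2\pi i$. Away from the zeros of $F$, its first term differs from $\log(1+|\wp(\phi)|^2)$ by a harmonic function. Hence
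$$
\Delta u=|\phi'|^2\big(\mu(\phi)-(\Delta\beta)(\phi)\big)=\mu_0|h(e^s)|^2,
$$
and by continuity this holds everywhere. Write $h=\sum_j h_jw^j$, and let $v(t)$ be the mean of $u$ over a period on the line $\re s=t$. Then
$$
v''(t)=\mu_0\sum_j|h_j|^2e^{2jt}.
$$
If $h_j\ne0$ with $j\ne0$, then $v(t)\ge c\,e^{2jt}$ for some $c>0$ as $jt\to+\infty$. But $\beta$ is bounded and $F,G\in\Acal$, so $v(t)\le O(e^{(\rho+\eps)|t|})$. Therefore $2|j|\le\rho$.
\end{proof}

Let $\Theta(q,F)$ be the formula stating that $q\in\C^\times$ and that there is a solution of \eqref{EqnW}, with the given $F$, that satisfies the following jet conditions:
\begin{itemize}
\item[(i)] $F(1)=F(q)=0$ and $H(i)F(i)F(iq)\ne0$;
\item[(ii)] $F\,\partial G-2G\,\partial F-H$ vanishes to order at least $2d+1$ at $w=i$;
\item[(iii)] $\ell(qw)-\ell(w)-1$ vanishes to order at least $2d+1$ at $w=i$, where $\ell=\partial F/F$.
\end{itemize}

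\begin{lemma}\label{LemmaTheta}
Let $q>1$ be real and $F\in\Acal$. Then $\Theta(q,F)$ holds if and only if $F=cw^m\theta_q$ for some $c\in\C^\times$ and $m\in\Z$.
\end{lemma}
\begin{proof}
Put $\Lambda_q=2\pi i\Z+\Z\log q$. Suppose that $\Theta(q,F)$ holds. By (i), (ii) and \eqref{Eqnh}, the function $h-1$ vanishes to order at least $2d+1$ at $i$. Lemma \ref{LemmaGrowth} gives $h=1$, so $\phi(s)=s+\phi_0$ and $2\pi i\in\Lambda$. As $F$ and $G$ have no common zeros, the zeros of $F$ are simple and form the set $\exp(\Lambda-\phi_0)$. Now $F(1)=F(q)=0$ gives $\phi_0\in\Lambda$ and $\log q\in\Lambda$.

Thus $\Lambda$ contains $\Lambda_q$ with some finite index $N$, and the zeros of $F$ form $N$ cosets $\gamma_1q^\Z,\dots,\gamma_Nq^\Z$. By Lemma \ref{LemmaDivision},
$$
F=w^me^{L}\prod_{k=1}^N\theta_q(w/\gamma_k),\qquad L=\sum_{|j|\le d}L_jw^j.
$$
From \eqref{EqnFunctional} we obtain
$$
\ell(qw)-\ell(w)=N+\sum_{|j|\le d}j(q^j-1)L_jw^j.
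$$
By (iii) this Laurent polynomial equals $1$. So $N=1$ and $L$ is constant. We may take $\gamma_1=1$, and $F$ has the required form.

Conversely, let $F=cw^m\theta_q$. Take $\Lambda=\Lambda_q$, $G=\wp(\log w)F^2$ and $H=\wp'(\log w)F^3$. These are holomorphic on $\C^\times$. The functions $\wp(\log w)$ and $\wp'(\log w)$ are invariant under $w\mapsto qw$, hence bounded on the union of the circles $|w|=q^{k+1/2}$. By the maximum principle $G,H\in\Acal^0$. We have $G(1)\ne0$, so \eqref{EqnFunctional} gives $\log|G(q^n)|=O(1+n^2)$, and Lemma \ref{LemmaBezout} provides $U$ and $V$. Condition (i) holds because $\pi i/2$ has order $4$ modulo $\Lambda_q$. Condition (ii) follows from \eqref{Eqnh} with $h=1$, and (iii) from \eqref{EqnFunctional}.
\end{proof}

\section{Divisors of a theta function}

We now take $q=16$. The following lemma shows that certain infinite sums over the zeros of a divisor of $\theta_{16}$ can be evaluated by jet conditions.

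\begin{lemma}[Sums over zeros]\label{LemmaResidue}
Let $R\in\Q(w)$ vanish to order at least $d+1$ at $0$ and at $\infty$, and suppose that its set of poles $P$ is contained in $\Q(i)\setminus16^\Z$. Let $G$ be a divisor of $\theta_{16}$ in $\Acal$, and let $S=\{n\in\Z:G(16^n)=0\}$. Then
$$
\sum_{n\in S}R(16^n)=-\sum_{a\in P}\Res_a\Big(R\,\frac{dG}{G}\Big).
$$
In particular, for $c\in\C$, the equality of $c$ with the left side is a jet condition on $G$ and $c$.
\end{lemma}
\begin{proof}
By Lemma \ref{LemmaDivision}, $G=w^me^L\theta_{16,S}$ with $L$ of degree at most $d$. The expansion of $dG/G$ as a sum over the factors converges uniformly near $P$, so we may compute the residues factor by factor. The rational form $R\,(m+\partial L)\,dw/w$ is regular at $0$ and $\infty$, so the sum of its residues on $P$ is zero. For the factor $f_n$ of $\theta_{16,S}$ that vanishes at $16^n$, the only pole of $R\,df_n/f_n$ outside $P$ is at $16^n$, with residue $R(16^n)$. The residue theorem gives the result.
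\end{proof}

Define
$$
r(w)=\Big(\frac{w}{(1+w)^2}\Big)^{d+1},\qquad\omega_n=r(16^n)\in\Q,\qquad M=16^{d+1}.
$$
Then $\omega_{-n}=\omega_n$. For $n\ge0$ the quotient $16(1+16^n)^2/(1+16^{n+1})^2$ lies between $1/16$ and $1/4$, so
\begin{equation}\label{EqnRatio}
1/M\le\omega_{n+1}/\omega_n\le1/4\qquad(n\ge0).
\end{equation}
The \emph{code} of a set $A\subseteq\N$ is the real number
$$
\code A=\sum_{n\in A}\omega_n.
$$
For $A,B,C\subseteq\N$ we have
\begin{equation}\label{EqnAdd}
\code A+\code B=\code C\quad\Longleftrightarrow\quad A\cap B=\emptyset\ \text{ and }\ A\cup B=C.
\end{equation}
Indeed, if $n$ is the least integer at which $1_A+1_B-1_C$ is not zero, then \eqref{EqnRatio} gives $|\code A+\code B-\code C|\ge\omega_n-2\sum_{k>n}\omega_k\ge\omega_n/3$. In particular, a set is determined by its code. A relation involving subsets of $\N$ will be called Diophantine if it becomes so when each set is replaced by its code. We write $2A=\{2n:n\in A\}$ and $A+1=\{n+1:n\in A\}$.

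\begin{lemma}\label{LemmaKey}
The set $\{(\code A,\code{A+1},\code{2A}):A\subseteq\N\}\subseteq\C^3$ is Diophantine.
\end{lemma}
\begin{proof}
By Lemma \ref{LemmaTheta}, the set of divisors of $\theta_{16}$ is Diophantine. Every $S\subseteq\Z$ occurs in Lemma \ref{LemmaResidue}, as one sees by taking $G=\theta_{16,S}$.

The difference $\omega_{n-1}-\omega_n$ is positive for $n\ge1$ and negative for $n\le0$, and its sum over $n\ge1$ is $\omega_0$. Therefore
$$
\sum_{n\in S}(\omega_{n-1}-\omega_n)=\omega_0\quad\Longleftrightarrow\quad S=\N.
$$
Applying Lemma \ref{LemmaResidue} to $R(w)=r(w/16)-r(w)$, we see that the divisors $G_+$ of $\theta_{16}$ with zero set $\{16^n:n\in\N\}$ form a Diophantine set. The zero sets of the divisors $G$ of such functions $G_+$ are precisely the sets $\{16^n:n\in A\}$ with $A\subseteq\N$. Apply Lemma \ref{LemmaResidue} to $G$ and the three functions $r(w)$, $r(16w)$ and $r(w^2)$, whose poles are $-1$, $-1/16$ and $\pm i$. The three sums are $\code A$, $\code{A+1}$ and $\code{2A}$.
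\end{proof}

We identify $\Pcal(\N)$ with the Cantor space $\{0,1\}^\N$. The next lemma reduces questions about $\C^n$ to questions about this space.

\begin{lemma}\label{LemmaNumbers}
For each $n$ there are an integer $m$, an effectively open set $\Ucal\subseteq\Pcal(\N)^m$, and a computable surjection $\delta:\Ucal\to\C^n$ with Diophantine graph. Hence $D\subseteq\C^n$ is Diophantine whenever $\delta^{-1}(D)$ is.
\end{lemma}
\begin{proof}
Let $y_0\in[0,\omega_0]$. For $k\ge1$ define $a_k=\lfloor y_{k-1}/\omega_k\rfloor$ and $y_k=y_{k-1}-a_k\omega_k\in[0,\omega_k)$. Then $0\le a_k\le M$ by \eqref{EqnRatio}, and
$$
y_0=\sum_{k\ge1}a_k\omega_k=\sum_{j=1}^M\code{\{k:a_k\ge j\}}.
$$
So every element of $[0,\omega_0]$ is a sum of $M$ codes. It follows that every complex number has the form $(x_1-x_2+ix_3-ix_4)/x_5$, where each $x_j$ is a sum of $M$ codes and $x_5\ne0$. This expression defines $\delta$ for $n=1$ and $m=5M$. Its graph is Diophantine by Lemma \ref{LemmaKey}. For general $n$, use it in each coordinate.
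\end{proof}

\section{Doubling and effectively closed sets}

Let $\Omega$ be a finite set. A \emph{system of rules} on $\Omega$ consists of a subset of $\Omega$ and three subsets of $\Omega^2$. A \emph{solution} is a sequence $s\in\Omega^\N$ such that $s(1)$ lies in the first set and, for every $n$, the pairs
$$
(s(n),s(n+1)),\qquad(s(n),s(2n)),\qquad(s(n),s(2n+1))
$$
lie in the other three sets, respectively.

The strength of successor and doubling in monadic logic was observed by R.~M.~Robinson \cite{Rob58}, and the way in which we run a machine below is modelled on his tilings of the hyperbolic plane \cite{Rob78}. We need a version in which the machine has access to every term of an infinite input sequence.

\begin{lemma}[Simulation]\label{LemmaSim}
Let $\Sigma$ be a finite set and let $X\subseteq\Sigma^\N$ be effectively closed. There are a system of rules on a finite set $\Omega$ and a map $\pi:\Omega\to\Sigma$ such that $X=\{\pi\circ s:s\text{ is a solution}\}$.
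\end{lemma}
\begin{proof}
The set $\Omega$ will be a product, so that a solution is a tuple of sequences, which we call tracks. The track $\xi=\pi\circ s$ takes values in $\Sigma$. For $k\ge0$, the interval $I_k=[2^k,2^{k+1})\cap\N$ is called the $k$-th level.

\emph{Copying the input.} Introduce a track $t$ with values in $\Sigma\sqcup\{\#\}$ and the rules
$$
t(1)=\#,\qquad t(2n)=t(n),\qquad t(2n+1)=\xi(n).
$$
They say that $t(2^k)=\#$ and $t(2^j(2n+1))=\xi(n)$ for $j\ge0$ and $n\ge1$. Thus $\#$ marks the beginning of each level, and the word $T_k(\xi)=t|_{I_k}$ lists $\xi(1),\dots,\xi(2^k-1)$ at explicitly known positions.

\emph{Conditions on a level.} Given finitely many tracks, including $t$, and a regular language, we can require that the word formed by these tracks on each level belong to the language. To do so, take a deterministic finite automaton for the language, and add a track recording its state after it has read the current level up to position $n$. The state at $1$ is prescribed by the first letter. The rule between $n$ and $n+1$ is the transition rule, unless $t(n+1)=\#$. In that case we require the state at $n$ to be final, and we restart the automaton.

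\emph{The machine.} Fix a Turing machine that enumerates a set of finite words such that $\xi\notin X$ if and only if one of them is a prefix of $\xi$. Let $\mathcal M$ be a deterministic machine that, on input $T_k(\xi)$, runs $k$ steps of this enumeration, rejects if one of the words produced is a prefix of $\xi$, and accepts otherwise. These words have length at most $k<2^k$, so the letters of $\xi$ that are needed occur in the input. The procedure uses $O(k)$ additional space. After enlarging the tape alphabet, we may therefore assume that $\mathcal M$ never leaves its $2^k$ input cells. It halts on each $T_k(\xi)$. If $\xi\in X$ it accepts for all $k$, and if $\xi\notin X$ it rejects for all large $k$.

Represent a configuration of $\mathcal M$ in the usual way, as a word of the same length as the input over a finite alphabet $\Gamma$. Halting configurations have no successor. The accepting configurations form a regular language. So do the pairs (input, initial configuration) and (configuration, successor), read as words over product alphabets.

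\emph{Running the machine.} Add tracks $c,c'$ with values in $\Gamma\sqcup\{\square\}$ and tracks $f,f'$ with values in $\{0,1\}$. Impose the rules
$$
f(1)=1,\qquad f(2n)=f(2n+1)=f'(n),
$$
$$
c(2n)=c'(n)\ \text{ and }\ c(2n+1)=\square\quad\text{whenever }f'(n)=0.
$$
Let $u_k$ and $u_k'$ be the words obtained from $c|_{I_k}$ and $c'|_{I_k}$ by erasing $\square$. On each level impose the following conditions, which are regular:
\begin{itemize}
\item[(i)] $f$ and $f'$ are constant, and $c$ and $c'$ take the value $\square$ at the same positions;
\item[(ii)] if $f=1$, then $c|_{I_k}$ is the initial configuration for the input $t|_{I_k}$;
\item[(iii)] if $f'=1$, then $u_k$ is accepting, and if $f'=0$, then $u_k'$ is the successor of $u_k$.
\end{itemize}
In any solution, $u_0$ is the initial configuration for $T_0(\xi)$. If $u_k$ is not a halting configuration, then $f'=0$ on $I_k$, and $u_{k+1}=u'_k$ is its successor. If $u_k$ is accepting, then $f'=1$ on $I_k$, and $u_{k+1}$ is the initial configuration for $T_{k+1}(\xi)$. A rejecting configuration cannot occur, by (iii). As every run halts, $\mathcal M$ accepts $T_k(\xi)$ for infinitely many $k$, and so $\xi\in X$. Conversely, if $\xi\in X$, then no run rejects, and the same description constructs a solution level by level.
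\end{proof}

\begin{lemma}\label{LemmaClosed}
Every effectively closed subset of $\Pcal(\N)^m$ is Diophantine.
\end{lemma}
\begin{proof}
By Lemma \ref{LemmaKey}, the set of codes and the maps $A\mapsto A+1$, $A\mapsto2A$ and $A\mapsto2A+1$ are Diophantine. By \eqref{EqnAdd}, so are disjointness and disjoint union. The set $\{1\}$ has the rational code $\omega_1$, and $\N$ is the only set $A$ that is the disjoint union of $\{1\}$ and $A+1$.

Apply Lemma \ref{LemmaSim} with $\Sigma=\{0,1\}^m$. A sequence $s\in\Omega^\N$ is the same as a partition of $\N$ into the sets $A_a=s^{-1}(a)$, $a\in\Omega$. The rules say that certain pairs of sets, of the forms
$$
(\{1\},A_b),\qquad(A_a+1,A_b),\qquad(2A_a,A_b),\qquad(2A_a+1,A_b),
$$
are disjoint. Each of the $m$ sets described by $\pi\circ s$ is a disjoint union of some of the $A_a$. All these conditions are Diophantine.
\end{proof}

\begin{theorem}\label{ThmSigma2}
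Every $\Sigma^0_2$ subset of $\C^n$ is Diophantine, by a formula that does not depend on $\rho\in[0,d]$.
\end{theorem}
\begin{proof}
If $D$ is $\Sigma^0_2$, then so is the set $\delta^{-1}(D)$ of Lemma \ref{LemmaNumbers}. Write it as $\bigcup_{k\in\N}X_k$ with the $X_k$ uniformly effectively closed. A tuple $\xi$ lies in this union if and only if there is $B\subseteq\N$ such that $\code B\ne0$ and $\xi\in X_k$ for all $k\in B$. The last condition on $(\xi,B)$ is effectively closed, so Lemma \ref{LemmaClosed} applies.
\end{proof}

\begin{remark}\label{RmkOracle}
A subset of $\Pcal(\N)^m$ that is effectively closed relative to an oracle $O\subseteq\N$ is the section at $O$ of an effectively closed subset of $\Pcal(\N)^{m+1}$. Hence Lemma \ref{LemmaClosed} and Theorem \ref{ThmSigma2} hold relative to $O$ if we allow the parameter $\code O$.
\end{remark}

\section{A B\'ezout equation that detects the order}

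To go beyond countable unions of closed sets, we must use the precise growth condition defining $\Hcal^\rho$. Consider the formula
$$
\Psi(p):\qquad\exists F,F_1,U,V,\quad\Theta(16,F)\ \wedge\ \Theta(p,F_1)\ \wedge\ UF_1+VF=w-1.
$$
Let $\mathbf e=(e_k)_{k\ge0}$ be a sequence of non-negative rational numbers. Define positive integers $b_k$ and $n_k$ by $n_{-1}=0$, $n_0=1$ and
$$
b_{k+1}=2^{2^{\lceil4e_kn_k\rceil}},\qquad n_{k+1}=b_{k+1}n_k+n_{k-1}\qquad(k\ge0).
$$
Let $\alpha\in(0,1)$ be the irrational number with continued fraction $[0;b_1,b_2,\dots]$, so that the $n_k$ are the denominators of its convergents. Put $p(\mathbf e)=16^{1/\alpha}$. This real number is greater than $1$ and is computable from $\mathbf e$, uniformly.

\begin{lemma}\label{LemmaOrder}
Suppose that $\mathbf e$ converges to $\sigma$. Then $\Psi(p(\mathbf e))$ holds in $\Acal^\rho$ if and only if $\sigma\le\rho$.
\end{lemma}
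\begin{proof}
Write $p=p(\mathbf e)$. Monomials are units of $\Acal$, so by Lemma \ref{LemmaTheta} the formula $\Psi(p)$ says that $U\theta_p+V\theta_{16}=w-1$ is solvable in $\Acal$. In Lemma \ref{LemmaBezout} the value $v_0$ is arbitrary, and for $n\ne0$ we must take
$$
v_n=\frac{16^n-1}{\theta_p(16^n)}=\frac{16^n-1}{\theta_p(p^{n\alpha})}.
$$
Let $\|t\|$ be the distance from $t\in\R$ to $\Z$. For $|t|\le1/2$, the number $|\theta_p(p^t)|$ lies between two positive constant multiples of $|t|$. By \eqref{EqnFunctional},
$$
\log|\theta_p(p^t)|=\log\|t\|+O(1+t^2)\qquad(t\in\R\setminus\Z).
$$
Hence $\log|v_n|=\log(1/\|n\alpha\|)+O(n^2)$, and $\Psi(p)$ is equivalent to the condition
\begin{equation}\label{EqnLiouville}
\log(1/\|n\alpha\|)=O\big(16^{(\rho+\eps)n}\big)\quad\text{for }n\in\N,\text{ for every }\eps>0.
\end{equation}
By the theory of continued fractions \cite{Khinchin}, for $k\ge1$ we have
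$$
\frac1{2n_{k+1}}<\|n_k\alpha\|<\frac1{n_{k+1}},\qquad\|n\alpha\|\ge\|n_k\alpha\|\quad\text{for }0<n<n_{k+1}.
$$
Thus \eqref{EqnLiouville} holds if and only if $\log n_{k+1}=O(16^{(\rho+\eps)n_k})$ for every $\eps>0$. Since $b_{k+1}\le n_{k+1}\le2n_kb_{k+1}$, we have
$$
16^{e_kn_k}\le\log_2n_{k+1}\le2\cdot16^{e_kn_k}+\log_2(2n_k).
$$
As $n_k\to\infty$ and $e_k\to\sigma$, the condition is equivalent to $\sigma\le\rho$.
\end{proof}

\section{Definability of the analytic sets}

We say that an oracle $O\subseteq\N$ \emph{approximates} $\rho$ if it computes a sequence of rational numbers converging to $\rho$.

\begin{lemma}\label{LemmaAnalytic}
Suppose that $O$ approximates $\rho$. Every subset of $\C^n$ that is $\Sigma^1_1$ relative to $O$ is Diophantine with the parameter $\code O$.
\end{lemma}
\begin{proof}
Throughout the proof, effectivity is relative to $O$, and we use Remark \ref{RmkOracle}. Let $(\rho_k)_{k\geq 0}$ be a computable sequence of non-negative rational numbers converging to $\rho$. For $B\subseteq\N$ define $\mathbf e_B$ by
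$$
e_k=\rho_k+\frac1{1+\#(B\cap[1,k])}.
$$
This sequence converges to $\rho$ if $B$ is infinite, and to a larger number if $B$ is finite. By Lemma \ref{LemmaOrder},
$$
B\text{ is infinite}\quad\Longleftrightarrow\quad\Psi(p(\mathbf e_B)).
$$
The set $\{(\code B,p(\mathbf e_B)):B\subseteq\N\}$ is the image of the Cantor space under a computable map. It is therefore effectively closed in $\C^2$, and Diophantine by Theorem \ref{ThmSigma2}. So the property of being infinite is Diophantine.

Now let $D\subseteq\C^n$ be $\Sigma^1_1$. Then $Y=\delta^{-1}(D)$ is a $\Sigma^1_1$ subset of $\Pcal(\N)^m$. By the normal form for such sets, there is a computable relation $T$ such that
$$
\xi\in Y\quad\Longleftrightarrow\quad\exists\beta\in\N^\N\ \ \forall k\in\N,\ \ T(\xi|_k,\beta|_k).
$$
Represent $\beta$ by the infinite set $B$ of its partial sums, as in Harel's treatment of recurring tilings \cite{Harel}. For arbitrary $B\subseteq\N$, the first $k$ elements of $B$, if they exist, are the partial sums of a unique word $\beta_{B,k}\in\N^k$. Let $X$ be the set of pairs $(\xi,B)$ such that $T(\xi|_k,\beta_{B,k})$ holds for all $k\in\N$ with $k\le\#B$. This set is effectively closed, and $\xi\in Y$ if and only if $(\xi,B)\in X$ for some infinite $B$. By Lemma \ref{LemmaClosed} and the first paragraph, $Y$ is Diophantine. Lemma \ref{LemmaNumbers} concludes the proof.
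\end{proof}

For the converse statements we identify an entire function $\sum a_kz^k$ with its sequence of coefficients. By the formula for the order in terms of the coefficients \cite[Theorem 2.2.2]{Boas}, a sequence $(a_k)_{k\geq 0}$ defines an element of $\Hcal^\rho$ if and only if
\begin{equation}\label{EqnCoeff}
\text{for every rational }s>\rho\text{ there is }N\in\N\text{ such that }|a_k|\le Nk^{-k/s}\text{ for all }k\ge1.
\end{equation}
A polynomial equation over $\Hcal$ is a closed condition on the coefficients of the unknowns. It is effectively closed, uniformly in the equation, if the equation is defined over $\Z[z]$.

We also record two standard reductions. First, in a subring of $\Hcal$ containing $\Z[z]$, a positive existential sentence can be effectively replaced by the solvability of one equation. Indeed, $fg=0$ expresses a disjunction and $f^2-zg^2=0$ a conjunction of the equations $f=0$ and $g=0$. Second, the automorphism $f\mapsto\overline{f(\bar z)}$ of $\Hcal^\rho$ fixes $z$ and conjugates the constants. So $\Lcal_z$-definable subsets of $\C^n$ are stable under conjugation. Moreover, if $\varphi(x,i)$ defines a set $D\subseteq\C^n$ that is stable under conjugation, then so does the $\Lcal_z$-formula
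\begin{equation}\label{EqnRemovei}
\exists y\,\big(y^2+1=0\wedge\varphi(x,y)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmMain1}]
By \eqref{EqnCoeff}, a positive existentially definable set is the projection of a Borel set of tuples of sequences, and hence is analytic. Conversely, an analytic set is $\Sigma^1_1$ relative to some oracle, which we may enlarge so that it approximates $\rho$. Choose $d\ge\rho$ and apply Lemma \ref{LemmaAnalytic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain2}]
Under the hypothesis on $\rho$, condition \eqref{EqnCoeff} is arithmetical. Hence every positive existentially $\Lcal_z$-definable subset of $\C^n$ is $\Sigma^1_1$, and so is the set of solvable equations over $\Z[z]$. Conversely, the empty oracle approximates $\rho$ and has code $0$. By Lemma \ref{LemmaAnalytic} and \eqref{EqnRemovei}, every $\Sigma^1_1$ set that is stable under conjugation has a positive existential $\Lcal_z$-definition.

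In particular, a $\Sigma^1_1$-complete subset of $\N$ is defined by such a formula $\varphi(x)$. Substituting positive integers for $x$ gives a many-one reduction of this set to HTP for $\Hcal^\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain3}]
Choose $d\ge\rho$, and let $D$ be $\Sigma^0_2$ and stable under conjugation. Theorem \ref{ThmSigma2} and \eqref{EqnRemovei} give one positive existential $\Lcal_z$-formula that defines $D$ both in $\Hcal^0$ and in $\Hcal^\rho$. Such formulas are preserved under ring extensions, so it also defines $D$ in $\Rcal$. Taking for $D$ a $\Sigma^0_2$-complete subset of $\N$ proves the hardness assertion.

The ring of functions of exponential type lies between $\Hcal^0$ and $\Hcal^1$, and is stable under $f\mapsto\overline{f(\bar z)}$. It is the increasing union of the sets
$$
K_N=\Big\{\sum a_kz^k:\ |a_k|\le N^{k+1}/k!\ \text{ for all }k\ge0\Big\},\qquad N\in\N,
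$$
which are uniformly effectively compact as sets of sequences. The solutions of an equation over $\Z[z]$ with all coordinates in $K_N$ form an effectively compact set, uniformly in $N$ and in the equation. Projections of such sets are effectively closed, and their non-emptiness is a $\Pi^0_1$ condition. Taking the union over $N$ gives both upper bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain4}]
Choose $d\ge\sigma$ and a computable sequence $\mathbf e$ of non-negative rational numbers converging to $\sigma$. The set $\{p(\mathbf e)\}$ is effectively closed, so Theorem \ref{ThmSigma2} gives a formula $\chi(p)$ that defines it for all $\rho\in[0,d]$. By Lemma \ref{LemmaOrder}, for $\rho$ in this range the sentence $\exists p\,(\chi(p)\wedge\Psi(p))$ holds in $\Hcal^\rho$ if and only if $\rho\ge\sigma$. It also holds for $\rho>d$, because it holds in the subring $\Hcal^d$. Remove $i$ as in \eqref{EqnRemovei}. For the last assertion, separate two values of $\rho$ by a rational number $\sigma$.
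\end{proof}

\begin{remark}\label{RmkRho}
Theorem \ref{ThmMain2} is false without a hypothesis on $\rho$. For rational $s>0$, let $\Kcal^s$ be the set of entire functions such that, for some $N$, one has $|a_k|\le Nk^{-k/s}$ for all $k\ge1$. Then $\Hcal^{s'}\subseteq\Kcal^s\subseteq\Hcal^s$ for $s'<s$. As in the proof of Theorem \ref{ThmMain3}, solvability in $\Kcal^s$ is a $\Sigma^0_2$ condition, uniformly in $s$. Therefore the numbers
$$
s_P=\inf\{s\geq 0:\ P=0\text{ is solvable in }\Hcal^s\}\in[0,\infty],
$$
where $P$ runs over the polynomials with coefficients in $\Z[z]$, are uniformly arithmetical. Diagonalization gives an arithmetical real number $\rho>0$ different from all of them. For this $\rho$, the equation $P=0$ is solvable in $\Hcal^\rho$ if and only if $s_P<\rho$. So HTP for $\Hcal^\rho$ is arithmetical, although it is $\Sigma^0_2$-hard by Theorem \ref{ThmMain3}.
\end{remark}

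\end{document}
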